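\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathcal B}
\newcommand{\sj}[1]{\mathrm{Sym}^{*#1}}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\bsp}[1]{\overline{\mathrm{SP}}^{#1}}
\newcommand{\Sn}{\mathfrak S_n}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{Symmetric Joins and Barycenters by Reduction to Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kallel and Karoui showed that the space $\B_n(X)$ of formal barycenters of at
most $n$ points of a polyhedron $X$ has the homotopy type of the $n$-th
symmetric join of $X$. We give a short proof, valid for every space of CW
homotopy type. Both constructions commute with geometric realization, so it is
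enough to treat a discrete set, and there a straight-line homotopy suffices.
Their connectivity theorem is obtained by counting dimensions of cells, and
their results on suspensions and spheres by changes of coordinates. An
appendix shows that the comparison fails for the Hawaiian earring.
\end{abstract}

\maketitle

%***********************************************************************
\section{Introduction}

Consider unordered formal sums $t_1x_1+\cdots+t_nx_n$ of points of a space $X$,
with weights $t_i\geq0$ adding up to $1$, in which terms of weight zero are
ignored. They form the \textit{symmetric join} $\sj{n}(X)=X^{*n}/\Sn$. Imposing
the further rule $sx+tx=(s+t)x$ gives the \textit{barycenter space} $\B_n(X)$
and a natural quotient map
$$q:\sj{n}(X)\longrightarrow\B_n(X).$$

Barycenter spaces describe concentration in the variational problems of Bahri
and Coron \cite{BC}, and they occur in Vassiliev's resolutions of discriminants
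\cite{V}. Their homotopy type was analyzed by Kallel and Karoui \cite{KK},
whose results are still the basis of computations with them (see \cite{AK}).
The central result of \cite{KK} replaces $\B_n(X)$ by the symmetric join, which
is much easier to handle. The purpose of this paper is to give a simpler proof
of it, in the following form.

\begin{theorem}\label{main}
If $X$ has the homotopy type of a CW complex, then
$q:\sj{n}(X)\to\B_n(X)$ is a homotopy equivalence for every $n\geq1$.
\end{theorem}

No connectedness or finiteness is assumed. In \cite[Theorem 1.1]{KK} the
equivalence is stated under the standing assumption that $X$ is connected,
locally compact and Hausdorff, and it is proved for simplicial complexes. The
standing assumption alone is not enough: we show in the appendix that the two
spaces have different homotopy types when $n=2$ and $X$ is the Hawaiian earring.

The proof in \cite{KK}, which is the only one we know of, compares each space
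with a third one, $S^{n-1}\wedge_{\Sn}X^{(n)}$. One comparison rests on an
equivariant contractibility theorem of Arone and Dwyer, and the other on either
Vogt's equivariant splitting or Smale's Vietoris theorem. We need neither the
third space nor any of these results. If $X$ is discrete, one lets the heaviest
term at each point absorb the other terms at that point, and this produces a
homotopy inverse to $q$ (\S\ref{sets}). The general case follows by geometric
realization (\S\ref{bary}). The smash product model is recovered afterwards
(Proposition \ref{smash}).

Applying a construction degreewise to a simplicial set is an old idea. Dold
\cite{D} used it for symmetric products, and Mostovoy for finite subset spaces
(see \cite[\S2]{T}). The closest statement to our Lemma \ref{realize} is due to
Knudsen and Weinberger \cite[Theorem 2.7]{KW}, who show that the functor of
finitely supported probability measures preserves sifted colimits.

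We also prove the three other theorems announced in the introduction of
\cite{KK}. The first of them is obtained there, for $r\geq1$, from a theorem of
Nakaoka, a relative spectral sequence and a separate computation of the
fundamental group.

\begin{theorem}\label{conn}
Let $X$ be an $r$-connected CW complex with $r\geq0$. Then $\B_n(X)$ is
$(2n+r-2)$-connected.
\end{theorem}

Our proof (\S\ref{connectivity}) is a count of dimensions. It uses a
contractible subspace considered in \cite[\S5]{KK}, together with the
lexicographic cells of Fox--Neuwirth \cite{FN} and Vassiliev \cite{V}. Tuffley
\cite{T} used such cells in a similar way for finite subset spaces. The case
$r=0$ needs no extra work, although it can also be deduced from \cite{KK} and
the bounds for reduced symmetric products in \cite{K}.

For a based space $Y$, let $Y^{(n)}$ be the $n$-fold smash product and put
$\bsp{n}Y=Y^{(n)}/\Sn$. All suspensions are unreduced.

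\begin{theorem}\label{susp}
The spaces $\Sigma\sj{n}(X)$ and $\bsp{n}(\Sigma X)$ are homeomorphic. Hence
$\Sigma\B_n(X)\simeq\bsp{n}(\Sigma X)$ when $X$ has CW homotopy type.
\end{theorem}

Here the argument of \cite{KK} is already elementary, and we include it in
\S\ref{products} only for completeness. The last result is a homotopy
equivalence in \cite{KK}. For the symmetric join it is in fact a homeomorphism
(\S\ref{spheres}).

\begin{theorem}\label{sphere}
Let $Q_{n,k}$ be the orbit space of $\Sn$ acting on the unit sphere of
$\{(v_1,\ldots,v_n)\in(\R^{k+1})^n\mid\sum v_i=0\}$. Then
$$\B_n(S^k)\simeq\sj{n}(S^k)\cong S^k*Q_{n,k}=\Sigma^{k+1}Q_{n,k}.$$
\end{theorem}

%***********************************************************************
\section{Notations and Definitions}\label{notation}

The space $X$ is nonempty. We work with compactly generated spaces and
products, so that a product of quotient maps is a quotient map. For locally
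compact Hausdorff $X$ this does not alter the topology of $\sj{n}(X)$ or of
$\B_n(X)$. We write $I=[0,1]$ and
$\Delta_{k-1}=\{t\in I^k\mid\sum t_i=1\}$.

\medskip
\noindent\textsc{The Two Functors.}
A function $f:\{1,\ldots,k\}\to\{1,\ldots,l\}$ induces maps
$f_*:\Delta_{k-1}\to\Delta_{l-1}$ and $f^*:X^l\to X^k$, given by
$(f_*t)_j=\sum_{f(i)=j}t_i$ and $(f^*x)_i=x_{f(i)}$. Both of our spaces have
the form
\begin{equation}\label{def}
F(X)=\Big(\coprod_{k=1}^n\Delta_{k-1}\times X^k\Big)\Big/\,
(f_*t,x)\sim(t,f^*x),
\end{equation}
and the class of $(t,x)$ is written $\sum t_ix_i$. For $F=\sj{n}$ we let $f$
range over injections; these permute the terms and insert terms of weight zero.
For $F=\B_n$ we let $f$ range over all functions; these also merge terms at the
same point. From now on $F$ denotes either functor.

Every summand in \eqref{def} maps to the last one, compatibly with $\sim$, by
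repeating the last point with weight zero. Therefore
$\Delta_{n-1}\times X^n\to F(X)$ is a quotient map. A homotopy $H_u:X\to Y$
induces the homotopy $\sum t_ix_i\mapsto\sum t_iH_u(x_i)$, so $F$ preserves
homotopy equivalences.

\medskip
\noindent\textsc{Geometric Realization.}
The realization $|Y|$ of a simplicial space $Y$ is a colimit of the spaces
$Y_p\times\Delta_m$. Hence realization commutes with colimits and with the
product by a fixed space. We use two standard facts about it.
\begin{itemize}
\item[(R1)] For a simplicial set $K$, the projections induce a homeomorphism
$|K^k|\cong|K|^k$ \cite[Theorem 11.5]{May}. If $X$ has CW homotopy type and $K$
is its singular simplicial set, then $|K|\to X$ is a homotopy equivalence
\cite{Mi}.
\item[(R2)] Let $Y\to Z$ be a map of simplicial spaces, all of whose degeneracy
maps are closed cofibrations. If every $Y_p\to Z_p$ is a homotopy equivalence,
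then so is $|Y|\to|Z|$ \cite[Proposition A.1]{Se}.
\end{itemize}

%***********************************************************************
\section{Symmetric Joins of Sets}\label{sets}

Let $S$ be a discrete set. Then $\B_n(S)$ is the $(n-1)$-skeleton of the
simplex with vertex set $S$. The space $\sj{n}(S)$ is also a CW complex, whose
cells are the $\Sn$-orbits of simplices in the barycentric subdivision of the
simplicial complex $S^{*n}$. In both cases an injection of sets induces the
inclusion of a subcomplex, and thus a closed cofibration.

\begin{lemma}\label{discrete}
For a discrete set $S$, the map $q:\sj{n}(S)\to\B_n(S)$ is a homotopy
equivalence.
\end{lemma}

\begin{proof}
At each point $x\in S$, list the terms of $\zeta\in\sj{n}(S)$ located at $x$ as
$$a_1x+a_2x+\cdots+a_mx,\qquad a_1\geq a_2\geq\cdots\geq a_m.$$
For $u\in I$, define $h_u(\zeta)$ by replacing them with
$$\big(a_1+u(a_2+\cdots+a_m)\big)x+(1-u)a_2x+\cdots+(1-u)a_mx.$$
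This is well defined, because $\zeta$ determines the list $(a_i)$ up to
trailing zeros, and these have no effect on the result.

To check continuity, fix $(x_1,\ldots,x_n)\in S^n$ and one of the $n!$ closed
regions $t_{\sigma(1)}\geq\cdots\geq t_{\sigma(n)}$ of $\Delta_{n-1}$. On this
region the new weights are polynomials in $t$ and $u$. As $S^n$ is discrete,
the homotopy is continuous on $\Delta_{n-1}\times S^n\times I$, and hence on
its quotient $\sj{n}(S)\times I$.

We have $h_0=\mathrm{id}$ and $qh_u=q$. Moreover $h_1(\zeta)$ depends only on
the total weight at each point, that is, on $q(\zeta)$. Since $q$ is a quotient
map, $h_1=sq$ for a continuous map $s$. Then $sq\simeq\mathrm{id}$, and
$qs=\mathrm{id}$ because $qsq=q$ and $q$ is onto.
\end{proof}

%***********************************************************************
\section{Barycenter Spaces}\label{bary}

For a simplicial set $K$, let $F(K)$ be the simplicial space
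$p\mapsto F(K_p)$.

\begin{lemma}\label{realize}
There are homeomorphisms $|F(K)|\cong F(|K|)$ for $F=\sj{n}$ and $F=\B_n$,
under which $|q|$ corresponds to $q$.
\end{lemma}

\begin{proof}
Formula \eqref{def} says that $F(X)$ is the coequalizer of two natural maps
$$\coprod_{f}\Delta_{k-1}\times X^l\ \rightrightarrows\
\coprod_{k}\Delta_{k-1}\times X^k.$$
Take $X=K_p$ and realize. By (R1) we have
$|\Delta_{k-1}\times K^l|\cong\Delta_{k-1}\times|K|^l$, compatibly with all
$f_*$ and $f^*$, so the result is the same diagram for $X=|K|$. Realization
preserves coequalizers, whence $|F(K)|\cong F(|K|)$. Both $|q|$ and $q$ are
induced by the identity of the right-hand coproduct.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The map $q$ is natural and both functors preserve homotopy equivalences, so by
(R1) we may take $X=|K|$. By Lemma \ref{realize}, $q$ is then the realization
of the simplicial map $\sj{n}(K)\to\B_n(K)$. This is a homotopy equivalence in
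each degree by Lemma \ref{discrete}. The degeneracies of $K$ are injective, so
those of $\sj{n}(K)$ and $\B_n(K)$ are closed cofibrations (\S\ref{sets}). Now
apply (R2).
\end{proof}

\begin{remark}
The formula for $h_u$ makes sense for any $X$, but it is discontinuous where
two points collide. For the same reason the maps $s$ need not commute with the
face maps of $K$. This does not matter, since (R2) asks for no compatibility
between the homotopy inverses.
\end{remark}

The same method gives the smash product model of \cite{KK}, which is not used
elsewhere in this paper. Put $S^{n-1}=\Delta_{n-1}/\partial\Delta_{n-1}$. The
coordinates $v_i=\log t_i-\frac1n\sum_j\log t_j$ identify it equivariantly with
the one-point compactification of $V=\{v\in\R^n\mid\sum v_i=0\}$. By
stereographic projection it is therefore also the unit sphere of $\R^n$, based
at $\frac1{\sqrt n}(1,\ldots,1)$.

\begin{proposition}\label{smash}
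For a CW complex $X$ based at a vertex $x_0$, the collapse map
$c:\sj{n}(X)\to L(X):=S^{n-1}\wedge_{\Sn}X^{(n)}$ is a homotopy equivalence.
\end{proposition}

\begin{proof}
First let $X=S$ be discrete. Then $L(S)$ is a wedge with one summand
$S^{n-1}/G$ for each unordered $n$-tuple in $S-\{x_0\}$, where $G$ is the
stabilizer of a representative. The quotient $V/G$ is the part of $V$ in which
the coordinates attached to each point are in decreasing order. If $G\neq1$,
this is $\R^a\times[0,\infty)^b$ with $b\geq1$, so its one-point
compactification $S^{n-1}/G$ is a disk. Collapsing these disks is a homotopy
equivalence $\pi$ onto the wedge of the summands with $G=1$. That wedge is the
quotient of $\B_n(S)$ by the closed star of $x_0$, which is contractible, and
$\pi c$ is $q$ followed by this quotient map. By Lemma \ref{discrete}, $c$ is
an equivalence.

The functor $L$ preserves based homotopies and takes injections of based sets
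to inclusions of subcomplexes. It commutes with realization as in Lemma
\ref{realize}, being built from finite products and colimits. The map
$|K|\to X$ of (R1) is a based homotopy equivalence, so (R2) gives the general
case.
\end{proof}

%***********************************************************************
\section{Symmetric Joins and Symmetric Products}\label{products}

We write points of $\Sigma X$ as $[s,x]$ with $s\in I$, and take the end $s=1$
as basepoint. The rescaling below is the one in \cite[\S4]{KK}, where it is
traced back to Cohen.

\begin{proof}[Proof of Theorem \ref{susp}]
Consider the two maps on $I\times\Delta_{n-1}\times X^n$ which send $(s,t,x)$
to
$$\Big[s,\sum t_ix_i\Big]\in\Sigma\sj{n}(X)\qquad\text{and}\qquad
\sum_i\Big[\frac{st_i}{\max_jt_j},x_i\Big]\in\bsp{n}(\Sigma X).$$
The first is a quotient map. So is the second, because
$(s,t)\mapsto st/\max_jt_j$ is a continuous surjection
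$I\times\Delta_{n-1}\to I^n$ of compact Hausdorff spaces. It remains to see
that they have the same fibers. The sets $\{s=0\}$ and $\{s=1\}$ are fibers of
both. For $0<s<1$, the first map records $s$ and the unordered list of pairs
$(t_i,x_i)$ with $t_i>0$. The second records the same data, since $s$ is the
largest suspension coordinate and the $t_i$ are the suspension coordinates
divided by their sum. This gives the homeomorphism, and the last assertion
follows from Theorem \ref{main}.
\end{proof}

%***********************************************************************
\section{Connectivity}\label{connectivity}

The bound comes from a count of parameters. In a list of $n$ distinct points
lying in cells of dimension greater than $r$, the first point has at least
$r+1$ free coordinates, each later point has at least one, and the weights
supply $n-1$ more.

Note that $\B_n(X)$ is Hausdorff for a CW complex $X$, since its points are
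separated by the functions $\sum t_ix_i\mapsto\sum t_ig(x_i)$ with $g:X\to\R$
continuous.

\begin{proposition}\label{cells}
Let $r\geq0$ and let $X$ be a finite CW complex with one vertex $x_0$ and no
other cell of dimension $\leq r$. Then $\B_n(X)$ is obtained from a
contractible subspace by successively attaching finitely many cells of
dimension at least $2n+r-1$.
\end{proposition}

\begin{proof}
Let $W\subset\B_n(X)$ be the image of
$\Delta_{n-1}\times\{x_0\}\times X^{n-1}$. It is a quotient of this compact
space, and the homotopy $\mu\mapsto(1-s)\mu+sx_0$ contracts it. Its complement
consists of the sums of $n$ distinct points of $X-\{x_0\}$ with positive
weights.

Number the cells $e$ of $X$ and choose characteristic maps
$\phi_e:I^{\dim e}\to X$. A point of $X-\{x_0\}$ is uniquely $\phi_e(u)$ with
$u$ in the open cube, and we regard it as the \textit{word}
$(e,u_1,\ldots,u_{\dim e})$. Its \textit{prefixes} are the words
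$(e,u_1,\ldots,u_j)$ with $1\leq j\leq\dim e$. A point of $\B_n(X)-W$ is
uniquely $\sum t_i\phi_{e_i}(u^i)$ with the $n$ words in increasing
lexicographic order. Its \textit{type} consists of the list
$(e_1,\ldots,e_n)$ and, for each $i$ with $e_{i-1}=e_i$, the first position
$j_i$ at which $u^{i-1}$ and $u^i$ differ.

The points of a given type $\tau$ correspond bijectively to the solutions
$(t,u^1,\ldots,u^n)$ of the conditions $\sum t_i=1$, $t_i>0$, $0<u^i_j<1$ and
\begin{equation}\label{order}
u^{i-1}_j=u^i_j\ \ (j<j_i),\qquad u^{i-1}_{j_i}<u^i_{j_i}
\qquad\text{whenever }e_{i-1}=e_i.
\end{equation}
These solutions form the relative interior of a convex polytope $P_\tau$, and
the formula $\sum t_i\phi_{e_i}(u^i)$ defines a continuous map
$\chi_\tau:P_\tau\to\B_n(X)$. Words with a common prefix are consecutive, so
the equations in \eqref{order} leave exactly one free coordinate for each
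distinct prefix. Thus
$$\dim P_\tau=n-1+p,$$
where $p$ is the number of distinct prefixes of the $n$ words. The first word
has at least $r+1$ prefixes, and each of the other words is itself a new
prefix. Hence $p\geq r+n$ and $\dim P_\tau\geq2n+r-1$.

List the types in order of increasing $\sum\dim e_i$, and for equal sums in
order of increasing $p$. We claim that $\chi_\tau$ sends a boundary point of
$P_\tau$ either into $W$ or to a point of an earlier type. Suppose that the
image is not in $W$, so that the weights are still positive and the $n$ points
still distinct. If some $u^i_j$ equals $0$ or $1$, the $i$-th point has moved
into a cell of lower dimension, and $\sum\dim e_i$ has dropped. Otherwise the
cells are unchanged and an inequality in \eqref{order} has become an equality.
Then two different prefixes have become equal while equal ones have stayed
equal, so $p$ has dropped. This proves the claim.

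Let $Y_m$ be the union of $W$ and the points of the first $m$ types, and let
$\tau$ be the $m$-th type. By the claim, $\chi_\tau$ induces a continuous
bijection $Y_{m-1}\cup_{\partial P_\tau}P_\tau\to Y_m$. Its source is compact
by induction and its target is Hausdorff, so it is a homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conn}]
Up to homotopy equivalence, $X$ has one vertex and no other cell of dimension
$\leq r$ \cite[\S4.1]{H}. Attaching a cell of dimension $d$ induces a
surjection on $\pi_i$ for $i<d$, so Proposition \ref{cells} proves the theorem
for finite $X$.

For general $X$ it suffices to show that a compact set $A\subset\B_n(X)$ lies
in $\B_n(X')$ for a finite subcomplex $X'$. If not, choose
$\mu_1,\mu_2,\ldots\in A$, each giving positive weight to an open cell to which
its predecessors give none. Any subset of this sequence meets each $\B_n(X')$
in a finite set. Its preimage in $\Delta_{n-1}\times X^n$ therefore meets each
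$\Delta_{n-1}\times(X')^n$ in a closed set, and so is closed. Thus the sequence
is an infinite closed discrete subset of $A$, which is impossible.
\end{proof}

\begin{corollary}
If $X$ is a connected CW complex and $n\geq2$, then $\B_n(X)$ and $\sj{n}(X)$
are simply connected.
\end{corollary}

%***********************************************************************
\section{Barycenter Spaces of Spheres}\label{spheres}

Write $S(E)$ for the unit sphere of a Euclidean space $E$. For an orthogonal
sum $E=E_1\oplus\cdots\oplus E_m$, the map
\begin{equation}\label{join}
S(E_1)*\cdots*S(E_m)\longrightarrow S(E),\qquad
[t_1x_1,\ldots,t_mx_m]\longmapsto\sum\sqrt{t_i}\,x_i
\end{equation}
is a continuous bijection from a compact space to a Hausdorff space, hence a
homeomorphism. We apply it to two decompositions of one space. The second is
that of Snaith and Ucci \cite{SU}, also used in \cite[\S9]{KK}.

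\begin{proof}[Proof of Theorem \ref{sphere}]
Let $E=(\R^{k+1})^n$ and let $D\cong\R^{k+1}$ be the diagonal, so that
$D^\perp=\{\sum v_i=0\}$. Decomposing $E$ first into its $n$ factors and then
as $D\oplus D^\perp$, we obtain from \eqref{join} $\Sn$-equivariant
homeomorphisms
$$(S^k)^{*n}\cong S(E)\cong S(D)*S(D^\perp).$$
The action on $S(D)\cong S^k$ is trivial. Passing to orbit spaces gives
$\sj{n}(S^k)\cong S^k*Q_{n,k}$, and Theorem \ref{main} completes the proof.
\end{proof}

For $n=2$ the action on $S(D^\perp)$ is antipodal, which gives the formula
$\sj{2}(S^k)\cong\Sigma^{k+1}\R P^k$ of \cite{JTTW}. In particular
$\B_2(S^1)\simeq S^3$.

%***********************************************************************
\section{Appendix: The Hawaiian Earring}

Let $H=\bigcup_{j\geq1}C_j$ be the union of planar circles $C_j$ of radius
$1/j$, mutually tangent at a point $o$. It is compact, metrizable, path
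connected and locally path connected.

\begin{proposition}
The spaces $\B_2(H)$ and $\sj{2}(H)$ are not homotopy equivalent.
\end{proposition}

\begin{proof}
Let $m:\sj{2}(H)\to[0,\frac12]$ be the smaller of the two weights. The open
sets $\{m<\frac12\}$ and $\{m>0\}$ cover $\sj{2}(H)$. By moving the weights,
they deformation retract onto $H$ and onto $\SP^2H=H^2/\mathfrak S_2$
respectively.

Suppose that $f:\B_2(H)\to\sj{2}(H)$ has a homotopy inverse $g$, and let $U$ be
one of the two open sets which contains $f(o)$. The preimage of $U$ in
$\Delta_1\times H^2$ is a neighborhood of the compact set
$\Delta_1\times\{(o,o)\}$. It therefore contains $\Delta_1\times C_j^2$ for
some $j$, so $f(\B_2(C_j))\subset U$. Let $\rho:H\to C_j$ be the retraction
which collapses the other circles. The restriction of $\B_2(\rho)gf$ to
$\B_2(C_j)\simeq S^3$ is homotopic to the identity and factors through $U$.
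Hence $S^3$ is a retract, up to homotopy, of $H$ or of $\SP^2H$.

Now $H$ is the inverse limit of the graphs $H_j=C_1\cup\cdots\cup C_j$, and
$\SP^2H$ is the inverse limit of the finite $2$-complexes $\SP^2H_j$. \v Cech
cohomology takes inverse limits of compact Hausdorff spaces to direct limits
\cite[Chapter X]{ES}. So $\check H^3(-;\mathbb Z)$ vanishes on both spaces,
whereas $\check H^3(S^3;\mathbb Z)=\mathbb Z$. This is a contradiction.
\end{proof}

%***********************************************************************
\begin{thebibliography}{99}

\bibitem{AK} M. Ahmedou, S. Kallel, \textit{Boundary-weighted barycenter
spaces}, arXiv:2608.22040.

\bibitem{BC} A. Bahri, J.-M. Coron, \textit{On a nonlinear elliptic equation
involving the critical Sobolev exponent: the effect of the topology of the
domain}, Comm. Pure Appl. Math. \textbf{41} (1988), 253--294.

\bibitem{D} A. Dold, \textit{Homology of symmetric products and other functors
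of complexes}, Ann. of Math. \textbf{68} (1958), 54--80.

\bibitem{ES} S. Eilenberg, N. Steenrod, \textit{Foundations of Algebraic
Topology}, Princeton University Press, 1952.

\bibitem{FN} R. Fox, L. Neuwirth, \textit{The braid groups}, Math. Scand.
\textbf{10} (1962), 119--126.

\bibitem{H} A. Hatcher, \textit{Algebraic Topology}, Cambridge University
Press, 2002.

\bibitem{JTTW} I. M. James, E. Thomas, H. Toda, G. W. Whitehead, \textit{On the
symmetric square of a sphere}, J. Math. Mech. \textbf{12} (1963), 771--776.

\bibitem{K} S. Kallel, \textit{Symmetric products, duality and homological
dimension of configuration spaces}, Geom. Topol. Monogr. \textbf{13} (2008),
499--527.

\bibitem{KK} S. Kallel, R. Karoui, \textit{Symmetric joins and weighted
barycenters}, Adv. Nonlinear Stud. \textbf{11} (2011), 117--143;
arXiv:math/0602283.

\bibitem{KW} B. Knudsen, S. Weinberger, \textit{Analog category and
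complexity}, arXiv:2401.15667.

\bibitem{May} J. P. May, \textit{The Geometry of Iterated Loop Spaces}, Lecture
Notes in Math. \textbf{271}, Springer, 1972.

\bibitem{Mi} J. Milnor, \textit{The geometric realization of a semi-simplicial
complex}, Ann. of Math. \textbf{65} (1957), 357--362.

\bibitem{Se} G. Segal, \textit{Categories and cohomology theories}, Topology
\textbf{13} (1974), 293--312.

\bibitem{SU} V. P. Snaith, J. J. Ucci, \textit{Three remarks on symmetric
products and symmetric maps}, Pacific J. Math. \textbf{45} (1973), 369--377.

\bibitem{T} C. Tuffley, \textit{Finite subset spaces of closed surfaces},
arXiv:math/0311371.

\bibitem{V} V. A. Vassiliev, \textit{Complements of Discriminants of Smooth
Maps: Topology and Applications}, Transl. Math. Monogr. \textbf{98}, Amer.
Math. Soc., 1992.

\end{thebibliography}

\end{document}
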